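# Primitive Ideals, $q$-Difference Operators and Quantum Weyl Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a Lie algebra of classical type and let $q$ be transcendental. We prove that every primitive quotient of $U_q(\mathfrak g)$ of Gelfand–Kirillov dimension $2d$ can be realized by matrices over the skew field of $q$-difference operators in $d$ variables, and that fewer variables never suffice. The ring of fractions of the quotient has finite index in this matrix ring. Thus the $q$-analogue of Joseph's conjecture on Goldie fields holds up to finite index in all classical types. The proof uses Gelfand–Tsetlin subalgebras built from rank one solutions of the reflection equation, a Bernstein inequality obtained at roots of unity, and a growth estimate which untwists a crossed product.

## 1. Introduction and Preliminaries

**1.1** Hu [13] realized $U_q(\mathfrak{gl}_n)$ by $q$-derivatives on the quantum divided power algebra. If each coordinate is multiplied by a suitable monomial in the dilations $\sigma_i$, his operators lie in the ring of $q$-difference operators
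$$\mathcal D_n=k(x_1,\dots,x_n)[\sigma_1^{\pm1},\dots,\sigma_n^{\pm1}],\qquad \sigma_ix_j=q^{\delta_{ij}}x_j\sigma_i .$$
Its skew field of fractions $\mathfrak D_n$ is the *quantum Weyl field*.

This realization has a large kernel, and it describes one small family of primitive quotients. The general realization problem asks which primitive quotients of which quantum groups can be written in terms of $q$-difference operators, and in how many variables. For $U(\mathfrak g)$ the corresponding statement is Joseph's conjecture that the Goldie field of a primitive quotient is a Weyl field. He proved it in type $A$ [17]; see also [27].

**1.2** Several families of quantum realizations are known. Hayashi [12] constructed oscillator representations, and Zhang and Hu [32] extended [13] to $\mathfrak{sp}_{2n}$. Further representations by difference operators were found in [11]. The cluster realizations of [30] and [14] treat the quotients of maximal dimension, and [15], [16] treat parabolic and some degenerate families. Fields of fractions have been computed for quantum solvable algebras [1], [26], [4] and for $U_q(\mathfrak{gl}_n)$ itself [9]. We know of no result covering all primitive ideals, even in type $A$.

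**1.3** Write $Q(A)$ for the ring of fractions of a prime noetherian algebra $A$. A prime ideal $I$ of a $k$-algebra $U$ is *rational* if $Q(U/I)$ has centre $k$. Two simple artinian $k$-algebras are *commensurable* if there is a nonzero bimodule between them which is finitely generated on each side. This is an equivalence relation.

Let $k$ be algebraically closed of characteristic zero, and let $q\in k$ be transcendental over $\mathbb Q$. Let $U=U_q(\mathfrak g)$, where $\mathfrak g$ is $\mathfrak{gl}_n$, $\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$.

**Theorem.** *Let $I$ be a primitive ideal of $U$, or more generally a rational prime ideal. Then $\operatorname{GKdim}U/I=2d$ is even, and:*

(1) *$Q(U/I)$ is commensurable with $\mathfrak D_d$. In particular $U/I$ embeds in a matrix ring $M_m(\mathfrak D_d)$ which is a finitely generated left $Q(U/I)$-module.*

(2) *$U/I$ embeds in no matrix ring over $\mathfrak D_{d'}$ with $d'<d$.*

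We do not claim that the index can be made equal to one, and we do not treat the exceptional types.

In Section 2 we construct a commutative subalgebra $\Gamma\subset U$ whose eigenvalues are shifted by powers of $q$. This is a Harish-Chandra subalgebra, in the sense of [8], of a large subalgebra of $U$. In Section 3 we use roots of unity to bound the multiplicities of $\Gamma$ and to prove a Bernstein inequality. In Section 4 we show that $Q(U/I)$ is commensurable with the ring of fractions of a crossed product, and we remove the twisting. Section 5 gives the realization.

**1.4** Let $\varepsilon_1,\dots,\varepsilon_n$ be the usual orthonormal weights. The algebra $U$ has generators $E_i$, $F_i$ and $K_\mu$ $(\mu\in\mathbb Z^n)$, with $K_\mu E_iK_\mu^{-1}=q^{(\mu,\alpha_i)}E_i$. It is defined over $\mathbb Q(q^{1/2})$. Let $\nu$ be the number of positive roots, and let $V_\lambda$ be the simple module of type 1 with dominant highest weight $\lambda\in\mathbb Z^n$. Put $\mathrm{GK}(I)=\operatorname{GKdim}U/I$.

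For an algebra $A$ with chosen generators, $A_{\le j}$ is the span of the words of length at most $j$. The letters $C,\epsilon$ denote positive constants, which may change from line to line.

By [6], $U$ has a filtration by finite-dimensional subspaces whose graded algebra is generated by finitely many elements commuting up to powers of $q$. The following consequences are standard [23].

* The algebra $U$ stays noetherian under field extensions.
* A finitely generated module of GK dimension $e$ has growth $O(j^e)$.
* A finitely generated module is defined over a finitely generated coefficient ring over which its graded module is free. Its GK dimension is then unchanged by specialization.
* Primitive ideals are rational.

We also use the following form of faithfulness:
$$\text{a nonzero element of }U_{\le j}\text{ acts nontrivially on some }V_\lambda\text{ with }|\lambda|\le Cj.\tag{i}$$
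Indeed, if $\lambda$ is at distance at least $Cj$ from the walls, then $V_\lambda$ agrees with the Verma module in all relevant weights. Write the element in PBW form and take its terms whose $E$-part has minimal weight. If the element kills these modules, the Cartan coefficients of those terms vanish at all such $\lambda$. They are Laurent polynomials of degree $O(j)$, so a box of side $O(j)$ suffices to show that they are zero.

**1.5** Let $\ell$ be a large prime. Specialize $q^{1/2}$ to a primitive $\ell$-th root of unity $\zeta^{1/2}\in\mathbb C$, and let $U_\zeta$ be the De Concini–Kac algebra. We need the following results of [6], [7], [24]. They are usually stated for the simply connected form. Ours differs from it by a finite group of Cartan elements, and by a central variable for $\mathfrak{gl}_n$.

(a) $U_\zeta$ is a domain, finite over its centre, of PI degree $\ell^\nu$. The reduced trace takes values in the centre. Its value at a maximal ideal of the centre is the character of a semisimple module which contains every simple module killed by that ideal.

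(b) The $\ell$-th powers of the root vectors and of the $K_\mu$ generate a central subalgebra $Z_0$, over which $U_\zeta$ is finite. It is a polynomial ring over a Laurent polynomial ring, and it is closed under the Poisson bracket induced by $[\ ,\ ]/(q-\zeta)$.

(c) The symplectic leaves of $\operatorname{Spec}Z_0$ are the components of the preimages of conjugacy classes. The invariant functions on the group are specializations of central elements of $U$. So a quotient of $U_\zeta$ on which these act by scalars is supported on finitely many leaves.

We shall also use Gabber's theorem [10]. Let $\hbar^2=0$, and let $B$ be an algebra, free over $\mathbb C[\hbar]$, such that $B/\hbar B$ is commutative and finitely generated. If $M$ is a finitely generated $B$-module which is free over $\mathbb C[\hbar]$, then the support of $M/\hbar M$ is coisotropic.

## 2. Rank One Reflection Matrices and Gelfand–Tsetlin Subalgebras

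**2.1** Put $D=\nu+n$, $T=(k^*)^D$ and $\Lambda=\mathbb Z^D$. An element $a\in\Lambda$ acts on $T$ by $y\mapsto q^{2a}y$. Let $W$ be a group of permutations and inversions of the coordinates, and suppose that $\Gamma\cong k[T]^W$ is a subalgebra of $U$. A *weight* is a point of $T$, taken modulo $W$ and regarded as a character of $\Gamma$.

For a finite $W$-stable set $S\subset\Lambda$, let $J_S\subset\Gamma\otimes\Gamma$ be the ideal of functions vanishing at all pairs $(q^{2a}y,y)$ with $a\in S$. The algebra $\Gamma\otimes\Gamma$ acts on $U$ by left and right multiplication.

**Proposition.** *There are such a group $W$ and finitely generated subalgebras $k[T]^W\cong\Gamma\subset R\subset U^\circ\subset U$, defined over $\mathbb Q(q^{1/2})$, with the following properties.*

(1) *$U^\circ$ is generated by weight vectors, it contains all $K_{2\mu}$, and $U=\sum_{\mu\in\{0,1\}^n}K_\mu U^\circ$. For some $t=K_{2\mu}\in R$ we have $t^jU^\circ_{\le j}\subset R_{\le Cj}$ for all $j$.*

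(2) *Every $b\in R$ is killed by some $J_S$.*

(3) *For some $y^0\in T$ with coordinates in $\pm q^{\mathbb Z}$, the weights of $\Gamma$ on $V_\lambda$ have the form $q^{2a}y^0$ with $|a|\le C|\lambda|$.*

For $\mathfrak{gl}_n$ take $R=U^\circ=U$. Let $\Gamma$ be generated by the central elements of the subalgebras $U_q(\mathfrak{gl}_j)$ whose eigenvalues are the symmetric Laurent polynomials in $q^{2(\lambda_i+j-i)}$. The Proposition then follows from the Gelfand–Tsetlin formulas [18, §7.3]. The other types are treated in 2.2–2.5.

We record two consequences. By (1), a finite-dimensional simple $U^\circ$-module is simple over $R$, because $t^{-1}$ acts on it as a polynomial in $t$.

For the second, extend scalars to any field, and let $w$ be a $\Gamma$-eigenvector of weight $y$ in an $R$-module. Write $\mathfrak m_{y'}$ for the maximal ideal of a weight $y'$. Then
$$Rw\text{ has weights of the form }y'=q^{2a}y,\text{ and its }y'\text{-component is killed by }\mathfrak m_{y'}^{|W|}.\tag{i}$$
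Indeed, $\prod_{a\in S}\bigl(\gamma-\gamma(q^{2a}y)\bigr)$ kills $bw$ for every $\gamma$. For a general $\gamma\in\mathfrak m_{y'}$, at most $|W|$ of the factors vanish at $y'$. So $\gamma^{|W|}$ kills the $y'$-component, and polarization gives (i).

**2.2** Let $\mathfrak g=\mathfrak{so}_N$ or $\mathfrak{sp}_N$, and put $r=q^{N-1}$ or $r=-q^{N+1}$ respectively. Let $z=q-q^{-1}$. The vector representation $V$ has a braiding $c$, an invariant form $\beta$ and an inverse copairing $\beta^\vee$. With $e=\beta^\vee\beta$ we have the Birman–Murakami–Wenzl relations
$$c-c^{-1}=z(1-e),\quad c\beta^\vee=r^{-1}\beta^\vee,\quad \beta c=r^{-1}\beta,\quad(\beta\otimes1)(1\otimes c^{\pm1})=(1\otimes\beta)(c^{\mp1}\otimes1).\tag{i}$$
Moreover $\delta:=\beta\beta^\vee=1+(r-r^{-1})/z$.

Name the two extreme weight vectors $v_\pm$ so that $c(v_+\otimes v_-)=q^{-1}v_-\otimes v_+$. They satisfy $c(v_\pm\otimes v_\pm)=q\,v_\pm\otimes v_\pm$. Normalize $\beta(v_-,v_+)=1$. Then $\beta(v_+,v_-)=s$, where $s=r/q$. Put
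$$v=v_++v_-,\qquad p(x)=\beta(v,x)\,v.$$
Subscripts will indicate tensor factors.

**Lemma.** *Both $\kappa=r$ and $\kappa=s-p$ satisfy*
$$[\kappa_1c\kappa_1,\,c]=0,\qquad \kappa_1c\kappa_1\beta^\vee=r\beta^\vee.\tag{ii}$$

*Proof.* The scalar case is clear. From (i) we get
$$c(v\otimes v)=q\,v\otimes v-z\beta^\vee,\qquad c^{-1}(v\otimes v)=q^{-1}v\otimes v+zs\beta^\vee .$$
Together with (i), these give
$$p_1cp_1=q^{-1}p_1p_2+zs\,p_1,\qquad[p_1p_2,c]=-z[p_1,e],\qquad c^2=1+zc-zr^{-1}e .$$
So $\kappa_1c\kappa_1=s^2c-s(p_1c+cp_1)+q^{-1}p_1p_2+zs\,p_1$. Its commutator with $c$ is
$$-s[p_1,c^2]-q^{-1}z[p_1,e]+zs[p_1,c]=0.$$
Now apply $\kappa_1c\kappa_1$ to $\beta^\vee$, using $p_1\beta^\vee=v\otimes v$ and $\beta(v,v)=1+s$. The coefficient of $v\otimes v$ is $-q^{-1}-sq+q^{-1}(1+s)+zs=0$. The coefficient of $\beta^\vee$ is $s(q^{-1}+z)=r$. ∎

*Remark.* In the orthogonal case, $s-p$ is the reflection matrix of the quantum sphere [25]. In the symplectic case it is, up to sign, a deformed transvection; compare [28]. For the general passage from reflection matrices to subalgebras of $U$, see [19].

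**2.3** Fix one of the two matrices $\kappa$. The operators $X=c_{V,M}(\kappa\otimes1)c_{M,V}$ on $M\otimes V$ come from an element $X\in U\otimes\operatorname{End}V$. Define $\omega_a\in U$ and $\Omega(u)$ by
$$\omega_a=(1\otimes\beta)(X^a\otimes1)(1\otimes\beta^\vee),\qquad\Omega(u)=\sum_{a\ge0}\omega_au^{-a}+\frac{r^{-1}}z-\frac{u^2}{u^2-1}.$$
By Lemma 2.2, the operators $X_1=\kappa_1$ and $X_{i+1}=c_iX_ic_i$ give an action of the affine BMW algebra on the tensor powers of $V$. In particular the $X_i$ commute. For $M=V^{\otimes m}$ we have $X=X_{m+1}$. The recursion of Beliakova and Blanchet ([3]; see also [5, §3]) reads
$$\Omega(u)\big|_{M\otimes V}=\bigl(\Omega(u)\big|_M\otimes1\bigr)\frac{f(u;qX)}{f(u;q^{-1}X)},\qquad f(u;y)=\frac{(u-q^{-1}y)(u-q^{-1}y^{-1})}{(u-qy)(u-qy^{-1})}.\tag{i}$$

On the trivial module, $\omega_a$ equals $\delta r^a$ for $\kappa=r$, and $(\delta-1)s^a+(-1)^a$ for $\kappa=s-p$. Put $(x_0,\eta)=(r,1)$ and $(s,-1)$ respectively. Then
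$$\Omega(u)\big|_k=\frac rz\cdot\frac{(u-x_0^{-1})(u-q^{-1})(u+q^\eta)}{(u-x_0)(u^2-1)}=g(u)\prod_{i=1}^hf(u;x_0q^{1-2i}).\tag{ii}$$
Here $h=n$, except that $h=n-1$ for $\mathfrak{so}_{2n}$ and $\kappa=s-p$. The second equality defines $g$. The product telescopes, and one finds that $g$ has no poles other than $\pm1$. In the symplectic case $g=\frac rz\cdot\frac{u^2-q^{-2}}{u^2-1}$ for both choices of $\kappa$.

Let $\Gamma_h$ be the ring of Laurent polynomials in $y_1,\dots,y_h$ invariant under permutations and inversions. It is generated by the coefficients of $\prod_if(u;y_i)$, since
$$\log f(u;y)=\sum_{a\ge1}\frac{(q^a-q^{-a})(y^a+y^{-a})}{a\,u^a}.$$

**Lemma.** (1) *There is a homomorphism $\Gamma_h\to U$ taking $g(u)\prod_if(u;y_i)$ to $\Omega(u)$.*

(2) *Let $M$ be a tensor power of $V$. Let $\Gamma_h\otimes\Gamma_h$ act on $M\otimes V^{\otimes m}$, the first factor through the whole module and the second through $M$. Then $J_S$ acts by zero, where $S=\{a\in\mathbb Z^h:\sum|a_i|\le m\}$.*

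*Proof.* First exclude the symplectic matrix $s-p$. The assertions are defined over $\mathbb Q(q^{1/2})$, so we may take $q>1$ real. In the standard weight basis, $c$ is a symmetric matrix. In the orthogonal case the off-diagonal entries of $s-p$ are $-1$ and $-s$, which have the same sign. After rescaling $v_\pm$ by a torus element, $\kappa$ is therefore symmetric too. Hence all $X_i$ are self-adjoint.

By (i), $\Omega$ acts on $M$ as a function of the $X_i$. So $M$ is an orthogonal sum of eigenspaces $M'$ of $\Omega$, and $X$ preserves $M'\otimes V$. Suppose inductively that $\Omega=g\prod f(u;y_i)$ on $M'$.

Let $x$ be an eigenvalue of $X$ on $M'\otimes V$. The partial trace defining $\omega_a$ is taken against a diagonal matrix whose entries all have the same sign. It is therefore nonzero on the spectral projection of $x$, and $x$ is a pole of $\sum\omega_au^{-a}$. So either $x=\pm1$ or $x=qy_i^{\pm1}$ for some $i$. By (i), in the first case $\Omega$ does not change. In the second case $y_i^{\pm1}$ is multiplied by $q^2$. This proves (1) and (2), in view of 1.4 (i).

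Now let $\mathfrak g=\mathfrak{sp}_N$. For both choices of $\kappa$, the matrix $X$ satisfies 2.2 (ii) with $X$ in place of $\kappa$, as these are affine BMW relations. For $\kappa=r$ they are defining relations of the algebra generated by the entries of $X$. Indeed, they present the transmutation of $\mathcal O_q(Sp_N)$ ([21, §7.4], [18, Chapters 9–11]), and this embeds in $U$ [2], [19].

So every polynomial identity in the entries of $X$ which holds for $\kappa=r$ also holds for $\kappa=s-p$. Assertions (1) and (2) are such identities. They are the same in both cases, because $g$ and $h$ are the same. ∎

**2.4** For $1\le j\le n$, let $U_j\subset U$ be generated by the $K_{\varepsilon_i}$ with $i>n-j$ and by the $E_i,F_i$ whose roots lie in the span of these $\varepsilon_i$. It has the same type as $U$. Its vector representation $V_j$ is the middle part of $V$, and $U_j$ acts trivially on the rest of $V$.

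Apply Lemma 2.3 to each $U_j$ and each $\kappa$, and call the resulting algebras *rows*. The row for $\kappa=r$ is central in $U_j$. The other row commutes with $U_{j-1}$, because $p$ commutes with the action of $U_{j-1}$ on $V_j$. So all rows commute with each other. Together they have $\nu+n=D$ variables, and we obtain a homomorphism $k[T]^W\to U$. Let $\Gamma$ be its image.

We can write $X=L^-\kappa L^+$, where $L^\pm$ are opposite triangular matrices over $U$ with the same diagonal. The diagonal entries are the $K_{\pm\varepsilon_i}$, together with $1$ if $N$ is odd. The middle blocks of $L^\pm$ are the corresponding matrices for $U_j$.

**Lemma.** *The map $k[T]^W\to\Gamma$ is an isomorphism.*

*Proof.* It suffices to find $D$ algebraically independent elements of $\Gamma$. The entries of $L^\pm$ lie in the form of $U$ which becomes commutative at $q=1$ [24, §12]. There $L^\pm$ become a generic pair of opposite triangular elements of $SO_N$ or $Sp_N$ with equal diagonals. The element $\omega_a$ becomes $\pm\operatorname{tr}(\kappa A)^a$, where $A=L^+L^-$.

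Let $A'$ be the analogous matrix for $U_{n-1}$. It is the middle factor in the block Gauss decomposition of $A$. Write $\chi$ for the characteristic polynomial. By induction on $n$, and invariance under conjugation by the smaller group, it suffices to show that $\chi(A)$, $\chi(\kappa A)$ and $\chi(A')$ depend on $n+h+(n-1)$ independent parameters. Here $\kappa=s-p$, and $h$ is the corresponding number.

Since $p$ has rank one, we may replace $\chi(\kappa A)$ by the functions $\beta(v,A^av)$. Write $A$ as the Cayley transform of $x\in\mathfrak g$ and keep the terms of lowest order. We are reduced to the same claim for
$$\chi(x),\qquad\beta\bigl(v,(u-x)^{-1}v\bigr),\qquad\chi(x'),$$
where $x'$ is the compression of $x$ to $V'=\langle v_+,v_-\rangle^\perp$.

Let $x$ be general, with eigenvalues $\pm\lambda_i$. These give $n$ parameters. Conjugating $x$ amounts to moving $v$, and we have the following fact.

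$(*)$ The residue of $\beta(v,(u-x)^{-1}v)$ at $\lambda_i$ is the product of the coordinates of $v$ along the two eigenlines for $\pm\lambda_i$. These products are arbitrary, except that in type $D$ their sum is fixed by $\beta(v,v)$.

This gives $h$ more parameters. Now fix $x$ and $v$, and move $V'$ by the stabilizer of $v$.

In the orthogonal case, $V'=v^\perp\cap w^\perp$ for an arbitrary non-isotropic $w\in v^\perp$. If $x''$ is the compression of $x$ to $v^\perp$, then
$$\chi(x')/\chi(x'')=\beta(w,(u-x'')^{-1}w)/\beta(w,w).$$

In the symplectic case, $V'$ is an arbitrary complement to $v$ in $v^\perp$. Let $V''$ be the complement which is orthogonal to $v$ for the quadratic form $H(w)=\beta(w,xw)$, and let $x''$ be the compression of $x$ to $V''$. Then $V'$ is the graph of $\beta(w,\cdot)$ for an arbitrary $w\in V''$. The form $H|_{V'}$ corresponds to $H|_{V''}+H(v)\beta(w,\cdot)^2$, so
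$$\chi(x')/\chi(x'')=1\pm H(v)\,\beta(w,(u-x'')^{-1}w).$$

In both cases, $(*)$ applied to $x''$ and $w$ gives the last $n-1$ parameters. ∎

**2.5** *Proof of Proposition 2.1.* Let $F$ be generated by the entries of $L^-L^+$, and let $R$ be generated by $F$ and $\Gamma$. Write $L^-=n_-L^0$ and $L^+=L^0n_+$, with $L^0$ diagonal and $n_\pm$ unitriangular. Let $U^\circ$ be generated by the $K_{2\mu}$ and the entries of $n_\pm$.

These entries include the $E_i$ and $F_i$, up to Cartan factors. So $U=\sum K_\mu U^\circ$. The entries of $L^0\kappa L^0$ are multiples of elements $K_{2\mu}$, so $R\subset U^\circ$.

The elements which are carried into $F$ by some $K_{2\mu}\in F$ form a subalgebra. It contains the inverse of every $K_{2\mu}$ that it contains. Gaussian elimination in $L^-L^+=n_-(L^0)^2n_+$ shows that this subalgebra is $U^\circ$. Choosing one $t$ for all the generators of $U^\circ$ gives (1).

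For $\kappa=r$, the map $(1\otimes\beta)(X\otimes1)\colon M\otimes V\otimes V\to M$ is $U$-linear, and its components are the generators of $F$. Restrict it to each $U_j$ and apply Lemma 2.3 (2) to each row. This proves (2) for the generators of $R$.

For products, let $y$ be the generic point of $T$. The domain $U$ embeds in $U\otimes_\Gamma k(T)$. An element $b$ is killed by $J_S$ exactly when $b\otimes1$ is a sum of eigenvectors of weights $q^{2a}y$ with $a\in S$. These weights are again generic, so (2) passes to products.

Finally, (3) follows from Lemma 2.3 (2) with $M=k$, since $V_\lambda\subset V^{\otimes|\lambda|}$. ∎

## 3. Roots of Unity, Multiplicities and a Bernstein Inequality

**3.1** Properties 2.1 (1) and (2), for generators, are finitely many identities. They therefore hold in $U_\zeta$ for large $\ell$.

**Proposition.** *There is a constant $C_0$, independent of $\ell$, such that every generalized $\Gamma$-eigenspace in a simple $U_\zeta$-module has dimension at most $C_0$.*

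*Proof.* The space $\Gamma_{\le j}$ has dimension at least $\epsilon j^{\nu+n}$. By 1.4 (i), it acts faithfully on the sum of the $O(j^n)$ modules $V_\lambda$ with $|\lambda|\le Cj$. Each $V_\lambda$ is simple over $R$. By 2.1 (i), the dimension of the image of $\Gamma$ in $\operatorname{End}V_\lambda$ is at most a constant times the number of its weights. So one of these modules has at least $\epsilon j^\nu$ weights.

Take $j$ to be a small fixed fraction of $\ell$. By 2.1 (3), the weights have coordinates $\pm q^i$ with $|i|<\ell/2$, so they stay distinct at $q=\zeta$. Specialize the form of $V_\lambda$ generated by its highest weight vector. We obtain a $U_\zeta$-module with a single central character and at least $\epsilon\ell^\nu$ weights.

Now let $V_{\rm gen}$ be the simple module of dimension $\ell^\nu$ over the algebraic closure of the fraction field of the centre. Together with that fraction field, $\Gamma$ generates a subfield of $Q(U_\zeta)$. So all weights of $V_{\rm gen}$ have the same multiplicity $m$. By 2.1 (1), $V_{\rm gen}$ is a sum of at most $2^n$ simple $R$-modules. By 2.1 (2), its weights lie in at most $2^n$ orbits of $\Lambda$.

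Specialize at a maximal ideal of the centre. The weights are integral over the centre, so they specialize to the weights of the semisimple module in 1.5 (a). Distinct points of one $\Lambda$-orbit in $T$ stay distinct. So at most $2^n|W|$ weights come together, and all multiplicities in simple modules are at most $2^n|W|m$.

At the central character found above we get $\ell^\nu/m\ge\epsilon\ell^\nu$. Hence $m$ is bounded. ∎

**3.2** From now on $I$ is a rational prime ideal of $U$, and $\widetilde Q=Q(U/I)$.

**Lemma.** *Suppose we are given finitely many elements of $\widetilde Q$, and finitely many polynomial relations between them and the generators of $U$. Then there is a finitely generated $\mathbb Q$-subalgebra $\mathcal O\subset k$, containing all coefficients, with the following property.*

*For every homomorphism $\mathcal O\to\mathbb C$ taking $q^{1/2}$ to a root of unity of large prime order, there is a simple module $\bar V$ over the specialization $U_\zeta/I_\zeta$ such that:*

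(1) *the given elements can be represented by endomorphisms of $\bar V$ which satisfy the specialized relations;*

(2) *near the point of $\operatorname{Spec}Z_0$ defined by $\bar V$, the support of $U_\zeta/I_\zeta$ lies in one symplectic leaf, of dimension at least $\mathrm{GK}(I)$.*

*Proof.* The ring $\widetilde Q$ is obtained from $U/I$ by formally inverting the regular elements. So the given elements and relations can be expressed by finitely many identities in $U/I$ and the inverses of finitely many regular elements. Let $b$ be the product of the latter. Then $\operatorname{GKdim}U/(I+Ub)<\mathrm{GK}(I)$.

Choose $\mathcal O$ so that everything is defined over it, and so that the graded modules of $U/I$ and $U/(I+Ub)$ are free. Central elements of $U$ act on $U/I$ by scalars, and freeness carries this over to the specialization. By 1.5 (c), the support of $U_\zeta/I_\zeta$ is covered by finitely many leaves. It has dimension $\mathrm{GK}(I)$.

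Let $\mathfrak m$ be a general point of a component of this dimension. It has property (2), and it lies outside the support of $U_\zeta/(I_\zeta+U_\zeta b)$. Hence $b$ and its factors are invertible in the nonzero finite-dimensional algebra $U_\zeta/(I_\zeta+\mathfrak mU_\zeta)$. Take for $\bar V$ any simple module of this algebra. ∎

To apply the Lemma to a finitely generated $\widetilde Q$-module, write the module as $\widetilde Q^m\mathbf e$ for an idempotent matrix $\mathbf e$. Its vectors are rows and its endomorphisms are matrices. Since $\widetilde Q$ is simple, the condition that a row $(w_i)$ be nonzero is expressed by a relation $\sum a_lw_{i_l}b_l=1$.

**3.3** The next argument parallels the use of Gabber's theorem for supports in positive characteristic [31].

**Proposition.** *Let $\mathcal M$ be a finitely generated $\widetilde Q$-module, let $Z\supset k$ be a subfield of $\operatorname{End}\mathcal M$, and let $0\ne w\in\mathcal M$. Then the module $(U\otimes Z)w$ has GK dimension at least $\mathrm{GK}(I)/2$ over $Z$.*

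*Proof.* Write $(U\otimes Z)w=(U\otimes Z)/J$, and choose generators of $J$ which include generators of $I$. Choose a finitely generated subalgebra $\mathcal O_1\subset Z$, smooth over $\mathbb Q[q^{\pm1/2}]$, over which they are defined. We may assume that the resulting module $M_1$ has a free graded module.

Apply Lemma 3.2 to $w$ and to the matrices of the generators of $\mathcal O_1$. As relations take those of $\mathcal O_1$, the conditions that $q^{1/2}$ and the coefficients of $I$ act as scalars, the conditions that the generators of $J$ kill $w$, and $w\ne0$.

We obtain a nonzero map from $M_1$ to the finite-dimensional module $(\operatorname{End}\bar V)^m\mathbf e$. So for some homomorphism $\mathcal O_1\to\mathbb C$, the support of the specialization $\bar M$ of $M_1$ contains the point defined by $\bar V$.

By smoothness, this homomorphism lifts to $\mathcal O_1\to\mathbb C[\hbar]$ with $q\mapsto\zeta+\hbar$. In the corresponding form of $U$, let $B$ be generated by $\hbar$ and the $\ell$-th powers in 1.5 (b). Then $B$ is free over $\mathbb C[\hbar]$ and $B/\hbar B=Z_0$. By Gabber's theorem, the support of $\bar M$ is coisotropic.

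By Lemma 3.2 (2), a nonempty open part of this support lies in a leaf of dimension at least $\mathrm{GK}(I)$. So the support has dimension at least $\mathrm{GK}(I)/2$. Its dimension is $\operatorname{GKdim}\bar M=\operatorname{GKdim}_Z(U\otimes Z)w$. ∎

## 4. Shift Operators, Growth and Quantum Weyl Fields

**4.1** Ideals of $U^\circ$ are spanned by weight vectors, so they are normalized by all $K_\mu$. Hence $I\cap U^\circ$ is prime. Put $Q=Q(U^\circ/I\cap U^\circ)$.

Since $U^\circ\subset U$ is a finite normalizing extension, $\widetilde Q=\sum K_\mu Q$ is finite over $Q$ on both sides. The $K_\mu$ induce a finite group of automorphisms of the centre of $Q$, with fixed field $k$. So this centre is $k$. By 2.1 (1), the image of $R$ is an order in $Q$.

Let $Y$ be an irreducible component, of maximal dimension $d$, of the zero set of $I\cap\Gamma$ in $T$. Put $L=k(Y)$, and let $y\in T(L)$ be the generic point of $Y$.

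For $y'=q^{2a}y$, consider
$$(Q\otimes L)/(Q\otimes L)\mathfrak m_{y'}=Q\otimes_\Gamma L.$$
It has finite length over $Q$. Indeed, by Fitting's lemma, localizing a module of finite length at commuting endomorphisms gives a direct summand, and $L$ is finite over the fraction field of the image of $\Gamma$.

For $y'=y$ this module is nonzero. To see this, let $\mathfrak p\subset\Gamma$ be the prime of $Y$. Then $Q\otimes_\Gamma\Gamma_{\mathfrak p}$ contains $(\Gamma/I\cap\Gamma)_{\mathfrak p}\ne0$, and $\mathfrak p$ acts on it nilpotently from the right.

Let $\mathcal E$ be a simple quotient of this $Q\otimes L$-module. It is generated by an eigenvector $w_0$ of weight $y$. Let $\Lambda_Y\subset\Lambda$ be the stabilizer of $Y$. Each $a\in\Lambda_Y$ induces an automorphism $\sigma_a$ of $L$ with $\sigma_a(y)=q^{2a}y$. Put
$$E_a=\{\tau\in\operatorname{End}_Q\mathcal E:\tau f=\sigma_a(f)\tau\ \text{ for all }f\in L\},\qquad\Lambda_1=\{a:E_a\ne0\}.$$
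By Schur's lemma, the nonzero elements of $E_a$ are invertible. So $\Delta=E_0$ is a division algebra with $L$ in its centre, and $E=\bigoplus_aE_a$ is a crossed product of $\Delta$ by the lattice $\Lambda_1$. In particular $E$ is a noetherian domain.

The space $E_a$ multiplies weights by $q^{2a}$. This action of $\Lambda_1$ on weights is free, even modulo $W$, because $\sigma_a$ has infinite order for $a\neq0$. Put $P_0=(R\otimes L)Ew_0$. It is generated by eigenvectors, so 2.1 (i) applies to it.

**Lemma.** (1) *The elements $a$ for which $q^{2a}y$ is a weight of $\mathcal E$ lie in finitely many cosets of $\Lambda_1$.*

(2) *Each weight space of $P_0$ is finite-dimensional over $\Delta$.*

(3) *The weights of a nonzero $R\otimes L$-submodule $N\subset P_0$ do not lie in finitely many orbits of a subgroup of $\Lambda_Y$ of rank less than $d$.*

*Proof.* (1) For such an $a$, the set $q^{2a}Y$ is a component of the zero set of $I\cap\Gamma$. So $a$ lies in one of finitely many cosets $a_0+\Lambda_Y$. The twist of $\mathcal E$ by $\sigma_{a-a_0}$ has an eigenvector of weight $q^{2a_0}y$. It is therefore one of the finitely many simple quotients of a module of finite length. Two values of $a$ with isomorphic twists differ by an element of $\Lambda_1$.

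(2) The weight space of $y'$ is contained in $\operatorname{Hom}_{Q\otimes L}\bigl((Q\otimes L)/(Q\otimes L)\mathfrak m_{y'}^{|W|},\mathcal E\bigr)$, and the source has finite length.

(3) Suppose that they do. The Zariski closure of the corresponding translations is a subtorus $H$ of dimension less than $d$. Put $L_0=L^H$. The weights of $N$ lie in finitely many cosets of $H$, each defined over $L_0$. Choose $\theta\in\Gamma\otimes L_0$ vanishing on these cosets but not on $Y$. Then $\theta^{|W|}$ kills $N$ and is nonzero in $Q\otimes L_0$.

The annihilator of $N$ in $R\otimes L_0$ therefore generates a nonzero left ideal of $Q\otimes L_0$. This left ideal is stable under right multiplication by $R$. As $Q\otimes L_0$ is noetherian, it is also stable under the inverses of regular elements, so it is two-sided. But $Q\otimes L_0$ is simple, because $Q$ has centre $k$. Hence $N=0$, a contradiction. ∎

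By (1) and (3), $\Lambda_1$ has rank $d$. So $Y$ is a coset of a subtorus, and $\Lambda_1$ has dense orbits on it. By (1) and (2), $P_0$ is finitely generated over $E$.

**4.2 Proposition.** (1) *$Q$ is commensurable with $Q(E)^{\rm op}$.*

(2) $\mathrm{GK}(I)\le2d$.

*Proof.* (1) The $E$-torsion of $\mathcal E$ is a $Q\otimes L$-submodule. If it were all of $\mathcal E$, a nonzero element of $E$ would kill a finite set of $Q$-generators, hence $\mathcal E$, which is absurd. So nonzero elements of $E$ are injective on $\mathcal E$. They are then bijective, and $\mathcal E$ is a vector space over $Q(E)$.

The span of $P_0$ is finite-dimensional and stable under $R$. It is therefore stable under $Q$, and it equals $\mathcal E$. So $\mathcal E$ is the required bimodule.

(2) Write $\widetilde Q\otimes_Q\mathcal E=\widetilde Q^m\mathbf e$. It is generated over $\widetilde Q$ by finitely many vectors $f_iw_0$ with $f_i\in k[Y]$.

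We claim that $\Delta$ satisfies the standard identity of degree $2C_0$. Suppose that the standard polynomial takes a nonzero value at some $\delta_1,\dots,\delta_{2C_0}\in\Delta$. Apply Lemma 3.2 to the $\delta_i$, to the inverse of this value, to $w_0$ and to generators of $k[Y]$. As relations include commutation with $k[Y]$, the equations $\gamma w_0=\gamma(y)w_0$, and the fact that the $f_iw_0$ generate.

Then the $\delta_i$ act on a nonzero joint eigenspace of $k[Y]$ in $\mathbf e\bar V^m$. The row $w_0$ maps this eigenspace injectively into a weight space of $\bar V$. By Proposition 3.1 it has dimension at most $C_0$. By the Amitsur–Levitzki theorem the standard polynomial vanishes on it, although its value is invertible. This proves the claim.

By Kaplansky's theorem, $\Delta$ is finite-dimensional over its centre $Z$. By 2.1 (2) and Lemma 4.1, $R_{\le j}w_0$ lies in the sum of $O(j^d)$ weight spaces of $P_0$, and these have bounded dimension over $Z$. By 2.1 (1), the module $(U\otimes Z)w_0$ has GK dimension at most $d$ over $Z$. Now apply Proposition 3.3. ∎

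**4.3** We next turn this bound into information about $E$. Generate $k[Y]$ by characters of $T$, and put $G_j=R_{\le j}\otimes k[Y]_{\le j}$. For every $w\in P_0$,
$$\dim_kG_jw\le C\dim_k(U/I)_{\le Cj}=O(j^{2d}).\tag{i}$$
Indeed, we may assume that $w$ is an eigenvector. The ring $k[Y]$ is a finite $\Gamma$-module through the weight of $w$, say with generators $f_l$. Then $G_jw\subset\sum_lR_{\le Cj}f_lw$.

A subspace of $P_0$ stable under $R\otimes L$ and $E$ is a sum of weight spaces, so it is a direct summand over $E$. Choose a minimal nonzero such subspace $P$. Write it as $P=\bigoplus_{i,a}P_{i,a}$, where $i$ indexes the finitely many orbits of weights and $P_{i,a}=E_aP_{i,0}$. Vectors of $P_{i,a}$ are called *homogeneous*.

Let $\mathcal A$ be the set of $E$-linear maps $\varphi\colon P\to P$ such that, for some $i$:

* $\varphi$ kills $P_{l,a}$ for $l\ne i$;
* $\varphi$ sends $P_{i,0}$ into a single space $P_{i',\mu}$, where $\mu$ is called the degree of $\varphi$;
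* $\varphi$ agrees on $P_{i,0}$ with an element $b\in R\otimes k[Y]$.

On $P_{i,a}$ such a map agrees with $(1\otimes\sigma_a)b$, and $1\otimes\sigma_a$ preserves $G_j$. So $\mathcal A$ is closed under composition, and
$$\text{a word of length }j\text{ in a fixed finite subset of }\mathcal A\text{ sends a homogeneous }w\text{ into }G_{Cj}w.\tag{ii}$$
Conversely, let $b\in R\otimes L$ and let $w$ be homogeneous. Each homogeneous component of $bw$ is an $L$-multiple of $\varphi w$ for some $\varphi\in\mathcal A$. To see this, compose $b$ with an element of $\Gamma\otimes L$ acting as the projection, and clear denominators.

Choose $\varphi_0\in\mathcal A$ of minimal nonzero rank over $E$, and put $P'=\varphi_0P=\bigoplus_aP'_a$. For $\varphi\in\mathcal A$, the restriction of $\varphi_0\varphi$ to $P'$ is zero or bijective, since otherwise $\varphi_0\varphi\varphi_0$ would have smaller nonzero rank. Let $\mathcal S$ be the semigroup of the nonzero restrictions.

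The common kernel of all $\varphi_0\varphi$ is a proper subspace of $P$ stable under $R\otimes L$ and $E$, so it is zero. Hence there are $\varphi_1,\dots,\varphi_p\in\mathcal A$ with
$$\textstyle\bigcap_l\ker(\varphi_0\varphi_l)=0.\tag{iii}$$

Fix $0\ne w\in P'_0$ and put $N=(R\otimes L)w$. If $N$ meets $P_{i,a}$, then $\varphi w\ne0$ for some $\varphi\in\mathcal A$ of degree $a$. By (iii), some $\varphi_0\varphi_l\varphi$ lies in $\mathcal S$. So $a$ is at bounded distance from a degree of $\mathcal S$.

By Lemma 4.1 (3), there are therefore $u_1,\dots,u_d\in\mathcal S$ with linearly independent degrees. We write $u^\alpha=u_1^{\alpha_1}\cdots u_d^{\alpha_d}$.

**Proposition.** *$\mathrm{GK}(I)=2d$, and $\Delta$ is finite-dimensional over $L$.*

*Proof.* Put $N'_a=N\cap P'_a$. Suppose that $w_1,\dots,w_m\in N'_a$ are independent over $L$. After scaling, they lie in some $G_{j_0}w$. The vectors $u^\alpha w_i$ with $0\le\alpha_l\le j$ are independent over $L$. By (ii),
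$$\dim_kG_{Cj+j_0}w\ge m\,j^d\dim_k k[Y]_{\le j},$$
where $C$ does not depend on $m$ or $a$. Comparison with (i) shows that $\mathrm{GK}(I)=2d$ and that $\dim_LN'_a$ is bounded.

Choose $a$ with $\dim_LN'_a$ maximal. Then every $u\in\mathcal S$ maps $N'_a$ onto $N'_{a+\deg u}$.

Let $0\ne w'\in N'_a$ and $0\ne\delta\in\Delta$. Since $QN=\mathcal E$, some element of $R$ which is invertible in $Q$ carries $\delta w'$ into $N$. Take a nonzero homogeneous component of the result and apply (iii). This gives $u\in\mathcal S$ with $u(\delta w')\in N'_{a+\deg u}=uN'_a$. As $u$ is injective on $P'$, we get $\delta w'\in N'_a$. So $\Delta w'\subset N'_a$. ∎

**4.4** We can now split $\Delta$. The lattice $\Lambda_1$ acts on the centre $Z$ of $\Delta$, and it preserves the Brauer class of $\Delta$. It has dense orbits on $Y$, so it preserves no nonempty divisor.

Hence the normalization $Y_1$ of $Y$ in $Z$ is unramified over $Y$, and it is again a torus. For the same reason, the class of $\Delta$ has no residues on $Y_1$. By purity it lies in $\operatorname{Br}Y_1$. By the Kummer sequence it comes from some $H^2(Y_1,\mu_m)$, and this group is killed by the $m$-th power map of the torus.

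So there is an isogeny from $Y'=\operatorname{Spec}k[x_1^{\pm1},\dots,x_d^{\pm1}]$ onto $Y$ such that $\mathcal E\otimes_Lk(Y')$ has a simple summand $\mathcal E'$ with endomorphism ring $k(Y')$. For a suitable $e>0$, the translations $x\mapsto q^ax$ with $a\in e\mathbb Z^d$ lie over translations from $\Lambda_1$. They permute the finitely many classes of simple summands. After enlarging $e$, they fix the class of $\mathcal E'$.

Replace $Y$, $\mathcal E$, $\Lambda_1$ by $Y'$, $\mathcal E'$, $e\mathbb Z^d$. The results of 4.1–4.3 remain valid, since their proofs allow a finite cover of $Y$ and a sublattice of finite index. We now have
$$\Delta=L=k(x_1,\dots,x_d),\qquad E=\bigoplus_{a\in\Lambda_1}L\tau_a .$$

**Proposition.** *The elements $\tau_a$ can be chosen to commute up to constants in $k^*$.*

*Proof.* The group $L^*/k^*$ is free abelian on the prime divisors of the affine space $\mathbb A^d$, and $\Lambda_1$ permutes these divisors. For an orbit $O$, let $\deg_Of$ be the sum of the orders of $f$ along the divisors in $O$. The proof has two steps.

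(I) We show that the alternating form $\omega(\mu,\mu')=\deg_O(\tau_\mu\tau_{\mu'}\tau_\mu^{-1}\tau_{\mu'}^{-1})$ is zero. If not, it is nonzero on the degrees $\mu,\mu'$ of two elements $u,u'\in\mathcal S$.

Fix an $L$-basis $e_1,\dots,e_m$ of $P'_0$. It identifies the $E$-linear endomorphisms of $P'$ of degree zero with $M_m(L)$. Conjugation by $u$ or $u'$ acts on $M_m(L)$ as a translation followed by conjugation by a fixed matrix. For the commutator $B=u^{-1}u'^{-1}uu'$ we get $\deg_O\det B=\pm m\,\omega(\mu,\mu')\ne0$.

Join $u^ju'^j$ to $u'^ju^j$ by words $\pi_0,\dots,\pi_{j^2}$, each obtained from the previous one by changing one $uu'$ into $u'u$. Each $\pi_i$ gives a basis $\pi_ie_1,\dots,\pi_ie_m$ of $P'_{j(\mu+\mu')}$. Successive bases differ by a conjugate of $B$ by a word of length at most $2j$. So the transition matrix and its inverse have $O(j)$ poles along $O$, counted with multiplicity. The determinant has the same nonzero $\deg_O$ at every step.

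For each divisor in $O$, take the lattice over its local ring spanned by the bases of $\pi_0,\dots,\pi_i$. Call this family of lattices $\mathcal L_i$. Let $[\mathcal L_{i'}:\mathcal L_i]$ be the sum over $O$ of the lengths of the quotients. After reversing the order of the words if necessary,
$$[\mathcal L_{i+1}:\mathcal L_i]=O(j),\qquad[\mathcal L_{j^2}:\mathcal L_0]\ge j^2 .$$
Hence there are indices $i_0<i_1<\dots<i_p$ with $p\ge\epsilon j$ and $[\mathcal L_{i_l}:\mathcal L_{i_{l-1}}]>mj$.

Let $v_l$ be a general $k$-linear combination of the vectors spanning $\mathcal L_{i_l}$. It has more than $j$ poles relative to $\mathcal L_{i_{l-1}}$. A nonzero polynomial $f$ of degree at most $j$ has at most $j$ zeros along $O$, so $fv_l\notin\mathcal L_{i_{l-1}}$. Therefore the sum $\sum_lk[x]_{\le j}v_l$ is direct, and it has dimension at least $\epsilon j^{d+1}$.

Apply to this space the injective maps $u^\alpha$ with $0\le\alpha_l\le j$. They have distinct degrees, so we obtain a space of dimension at least $\epsilon j^{2d+1}$. By 4.3 (ii), it lies in $\sum_iG_{Cj}e_i$. This contradicts 4.3 (i).

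(II) The obstruction to the required choice is a class in
$$H^2(\Lambda_1,L^*/k^*)=\bigoplus_OH^2(\Lambda_1,\mathbb Z[O]).$$
By (I), each component maps to zero in $H^2(\Lambda_1,\mathbb Z)$. Let $\Sigma$ be the stabilizer of a divisor in $O$. By Poincaré duality for $\Lambda_1$ and Shapiro's lemma, the map $H^2(\Lambda_1,\mathbb Z[O])\to H^2(\Lambda_1,\mathbb Z)$ is the natural map $\bigwedge^{d-2}\Sigma\to\bigwedge^{d-2}\Lambda_1$. This map is injective, so the class vanishes. ∎

**4.5** Let $\tau_1,\dots,\tau_d$ correspond to the standard basis of $\Lambda_1=e\mathbb Z^d$. Then
$$\tau_ix_j=q^{e\delta_{ij}}x_j\tau_i,\qquad\tau_i\tau_j=a_{ij}\tau_j\tau_i,\qquad a_{ij}\in k^*.$$

**Lemma.** *Some positive power of $a_{ij}$ lies in $q^{\mathbb Z}$.*

*Proof.* Apply Lemma 3.2 to $\tau_i^{\pm1}$ and $\tau_j^{\pm1}$, acting on $\widetilde Q\otimes_Q\mathcal E$, and take determinants on $\mathbf e\bar V^m$. Under every specialization allowed by that Lemma, $a_{ij}$ becomes a root of unity.

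This is impossible if $a_{ij}$ is transcendental over $\mathbb Q(q)$. So $(q,a_{ij})$ is the generic point of a curve in $\mathbb G_m^2$ which has infinitely many torsion points. By the theorem of Ihara, Serre and Tate [20], such a curve is a translate of a subtorus by a torsion point. ∎

## 5. An Application: Realization

**5.1** *Proof of Theorem 1.3.* By Proposition 4.3, $\operatorname{GKdim}U/I=2d$.

(1) Choose $m$ with $a_{ij}^m\in q^{\mathbb Z}$ for all $i,j$. The elements $\tau_i^{em}$ commute up to powers of $q^{e^2m}$. After multiplying them by suitable monomials in the $x_j$, they commute. Together with their inverses and $L$, they generate a subring
$$E'\cong k(x_1,\dots,x_d)\bigl[\sigma_1^{\pm e^2m},\dots,\sigma_d^{\pm e^2m}\bigr].$$
Both $E$ and $\mathcal D_d$ are free of finite rank over $E'$ on each side, and $\mathcal D_d\cong\mathcal D_d^{\rm op}$. By Proposition 4.2 (1), the algebras $Q(U/I)$, $Q$, $Q(E)^{\rm op}$ and $\mathfrak D_d$ are all commensurable. The action of $Q(U/I)$ on a bimodule between $Q(U/I)$ and $\mathfrak D_d$ gives the embedding.

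(2) Suppose that $U/I\subset M_m(\mathfrak D_{d'})$. Since $I$ is prime, some composition factor of the bimodule $\mathfrak D_{d'}^m$ is faithful over $U/I$. Its $U/I$-torsion is a sub-bimodule. It is not everything, since otherwise one regular element would kill a basis. So regular elements act injectively on this factor, and hence bijectively.

Thus $Q(U/I)$ embeds in a matrix ring over $\mathfrak D_{d'}$. By (1), so does the field $K=k(x_1,\dots,x_d)$. By a theorem of Resco [29], this forces $\mathfrak D_{d'}\otimes K$ to have global dimension at least $d$. But this ring is a localization of the quantum torus $K[x_i^{\pm1},\sigma_i^{\pm1}]_{1\le i\le d'}$, which has global dimension $d'$ [22]. So $d\le d'$. ∎

**5.2** On the subalgebra $R$, no inverses of difference operators are needed.

**Corollary.** *The algebra $R/(I\cap R)$ embeds in a matrix ring over $\mathcal D_d$. In particular, every primitive ideal of $U_q(\mathfrak{gl}_n)$ is the kernel of a representation by matrix $q$-difference operators with rational coefficients in $\frac12\mathrm{GK}(I)$ variables.*

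*Proof.* The module $P$ of 4.3 is faithful over $R/(I\cap R)$ and free of finite rank over $E'$. Moreover $E'^{\rm op}\cong E'\subset\mathcal D_d$. ∎

In the orthogonal and symplectic cases, $R$ contains the reflection equation algebra $F$.

**5.3 Corollary.** (1) *Two primitive quotients of quantum groups of classical type, with the same $q$, have commensurable rings of fractions if and only if they have the same GK dimension. The types and ranks may differ.*

(2) *Let $I$ be any prime ideal of $U$, and let $\bar Z$ be an algebraic closure of the centre $Z$ of $Q(U/I)$. Then $Q(U/I)\otimes_Z\bar Z$ is commensurable with a quantum Weyl field over $\bar Z$.*

*Proof.* Part (1) follows from the two parts of Theorem 1.3. For (2), the kernel of $U\otimes\bar Z\to Q(U/I)\otimes_Z\bar Z$ is a rational prime ideal, and the target is the ring of fractions of the quotient. Apply the Theorem over $\bar Z$. ∎

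*Remark.* The Theorem also holds for $U_q(\mathfrak{sl}_n)$, and for the forms of the other algebras whose Cartan part is the root lattice. Up to a central variable, $U$ is a finite normalizing extension of such a form. So each of its primitive quotients has finite index in a rational quotient of $U$, as in 4.1.

The restriction to classical types enters only through Proposition 2.1. We do not know a substitute for it in the exceptional types.
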